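\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Sel{\operatorname{Sel}}
\newcommand\Sha{\operatorname{Sha}}
\newcommand\ord{\operatorname{ord}}
\newcommand\eps{\varepsilon}

\title[Dirichlet Twists of Order 24]{Vanishing Dirichlet Twists of Order 24\\
and a Conjecture of Mazur and Rubin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G40, 14G05}

\begin{document}

\begin{abstract}
Mazur and Rubin conjectured that, for an elliptic curve $E/\Q$, only finitely
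many even Dirichlet characters $\chi$ with $\varphi(\ord\chi)>4$ satisfy
$L(E,1,\chi)=0$. We show that the semistable curve $y^2+xy=x^3+47x^2-4x$ has
infinitely many such characters of order $24$. The proof invokes the recent
$2$-converse theorem, at present a preprint, for one auxiliary elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$, and let $L(E,s,\chi)$ be its $L$-function twisted
by a primitive Dirichlet character $\chi$ of order $d$. If $\chi$ cuts out the
cyclic field $F$, the Birch and Swinnerton-Dyer conjecture predicts that
$L(E,1,\chi)=0$ exactly when $\chi$ occurs in $E(F)\otimes\C$. One implication
is a theorem of Kato \cite[Cor.~14.3]{Kato}: if $\chi$ occurs, then the central
value is zero.

Such zeros are expected to become scarce as $d$ grows. From random matrix
models, David, Fearnley and Kisilevsky \cite{DFK} predicted that there are only
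finitely many for each prime $d\ge7$. From the statistics of modular symbols,
Mazur and Rubin were led to conjecture that \emph{for every $E/\Q$ there are only
finitely many even primitive characters $\chi$ with $\varphi(\ord\chi)>4$ and
$L(E,1,\chi)=0$} (\cite[Conj.~10.1]{MR}; see also \cite[\S1]{KN} and
\cite[\S1]{BRY}). Infinite families of zeros have been constructed for $d=3$ in
\cite{FKK} and for $d=6$ in \cite{KK}. We know of none in the literature for an
order with $\varphi(d)>4$.

Here we give a counterexample to the conjecture of Mazur and Rubin. The curve
\[
E: y^2=x(x^2+189x-64)
\]
is semistable, of conductor $2\cdot35977$. We prove that there are infinitely
many real cyclic fields $F$ of degree $24$ whose faithful characters occur in
$E(F)\otimes\C$ (Theorem~\ref{thm:main}). Thus $L(E,1,\chi)=0$ for infinitely
many even characters of order $24$, although $\varphi(24)=8$.

The fields are parametrized by the rational points of a $2$-covering of a second
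elliptic curve $J$. We do not exhibit such a point. Instead we compute the
$2$-Selmer group of $J$ and its Cassels--Tate pairing, and then apply the
$2$-converse theorem of OpenAI \cite{OA1,OA2}, quoted as
Theorem~\ref{thm:converse}. That theorem is so far available only in preprint
form. We need from it only the finiteness of $\Sha(J/\Q)[2^\infty]$, and
Sections~\ref{sec:geometry} and~\ref{sec:descent} do not depend on it.

Two earlier techniques enter the construction. Kisilevsky and Kuwata
\cite[\S2]{KK} obtain points belonging to sextic characters by cutting a
Weierstrass cubic with a line conjugate to its negative. Im and Larsen \cite{IL}
use a curve of genus one to control the square class of a linear polynomial over
a quartic field. We apply both to a curve that is $2$-isogenous to $E$ over a
quadratic field and whose $2$-division field is cyclic quartic over $\Q$. For
the use of isogenies in constructing quadratic twists, compare \cite{RS}.

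\section{Twists of Order 24 and Rational Points of a Curve of Genus One}
\label{sec:geometry}

Let $a,b$ be positive rational numbers such that $m=a^2+4b^2$ is not a square,
and let
\[
E_{a,b}: y^2=x(x^2+ax-b^2).
\]
Put $\rho=\sqrt m>0$ and $K=\Q(\rho)$. A bar denotes conjugation in $K$, and $N$
denotes the norm from $K$ to $\Q$. Define
\[
e=\frac{a+\rho}{2b},\qquad \theta=\sqrt{1+e^2},\qquad
C=\frac{(2e^2+1)(32e^4+32e^2-1)}{e}.
\]
Then $e>1$, $\bar e=-1/e$ and $C>0$. Since $N(\theta^2)=m/b^2$ is not a square,
$K_4=K(\theta)$ has degree $4$. It is real and cyclic, with a generator $\sigma$
given by $\sigma e=-1/e$ and $\sigma\theta=\theta/e$. Note that
$\sigma^2\theta=-\theta$.

The roots of $x^2+ax-b^2$ are $-be$ and $b/e$. The quotient of $E_{a,b}$ by the
point $(-be,0)$ is the curve
\[
E': y^2=f(x)=x\bigl(x^2+2b(2e+e^{-1})x+b^2e^{-2}\bigr)
\]
over $K$. The roots of $f$ are $0$ and $-b(2e+e^{-1})\pm2b\theta$, and they lie
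in $K_4$. For $v\in\Q$ we put
\[
q=\frac{16}{v^2+108},\qquad g_v(u)=u^3-u^2+q,\qquad
c_v=\frac{qb^3}{e^2}\,(C+v\theta).
\]
The discriminant of $g_v$ is $q(4-27q)=(qv/2)^2$. So if $g_v$ is irreducible, it
defines a cyclic cubic extension of $\Q$.

\begin{lemma}\label{lem:cubic}
The roots $\beta_j$ of $f$ and the roots $u_j$ of $g_v$ can be indexed by
$j\in\Z/3\Z$ in such a way that the roots of $f(x)-c_v$ are
\[
x_k=\sum_j u_{k-j}\beta_j,\qquad k\in\Z/3\Z .
\]
\end{lemma}

\begin{proof}
For a triple $r=(r_0,r_1,r_2)$ with elementary symmetric functions
$s_1,s_2,s_3$, write
\[
S(r)=2s_1^3-9s_1s_2+27s_3,\qquad
\Delta(r)=(r_0-r_1)(r_1-r_2)(r_2-r_0).
\]
Let $R_\pm(r)=\sum_j\omega^{\pm j}r_j$, where $\omega$ is a primitive cube root
of unity. Lagrange's formulas are $R_+R_-=s_1^2-3s_2$ and
$2R_\pm^3=S\pm\sqrt{-27}\,\Delta$, for a suitable choice of $\sqrt{-27}$. We
order the roots so that
\[
S(\beta)=-\frac{2b^3C}{e^2},\quad \Delta(\beta)=-\frac{4b^3\theta}{e^2},\quad
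S(u)=2-27q,\quad \Delta(u)=\frac{qv}2 .
\]
The triple $x$ is the convolution of $u$ and $\beta$, so
$R_\pm(x)=R_\pm(u)R_\pm(\beta)$. As $s_1(u)=1$ and $s_2(u)=0$, the triples $x$
and $\beta$ have the same $s_1$ and the same $s_2$. Moreover
$2S(x)=S(u)S(\beta)-27\Delta(u)\Delta(\beta)$. Hence
\[
s_3(x)-s_3(\beta)=\frac{S(x)-S(\beta)}{27}
=-\frac q2\Bigl(S(\beta)+\frac v2\Delta(\beta)\Bigr)=c_v. \qedhere
\]
\end{proof}

Next we look for values of $v$ that make $K_4(\sqrt{c_v})$ cyclic over $\Q$. Let
$\alpha=C/\theta$ and $\alpha'=\sigma\alpha=e\bar C/\theta$. With $s=e+e^{-1}$,
expansion gives
\begin{equation}\label{eq:sum}
\theta(\alpha+\alpha')=C+e\bar C=(e-1)(s-1)(4s+1)(16s^2+28s+1).
\end{equation}
In particular $\alpha+\alpha'$ and its conjugate $\alpha'-\alpha$ are nonzero.
Therefore
\begin{equation}\label{eq:quartic}
w^2=(v^2-\alpha^2)(v^2-\alpha'^2)
\end{equation}
is a curve of genus one over $\Q$. The substitution
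$x=2v^2+2w-\alpha^2-\alpha'^2$, $y=2vx$ identifies it birationally over $\Q$
with the elliptic curve
\[
J_{a,b}: y^2=x\bigl(x+(\alpha+\alpha')^2\bigr)\bigl(x+(\alpha-\alpha')^2\bigr).
\]
We call a point $(x,y)\in J_{a,b}(\Q)$ with $x\neq0$ \emph{admissible} if
$x+(\alpha+\alpha')^2\in eK^{*2}$.

\begin{lemma}\label{lem:octic}
If $(v,w)$ corresponds to an admissible point, then $K_8=K_4(\sqrt{c_v})$ is a
real cyclic extension of $\Q$ of degree $8$.
\end{lemma}

\begin{proof}
Let $\gamma=C+v\theta=\theta(v+\alpha)$ and $h=(v+\alpha)(v+\alpha')$. Then
$h\cdot\sigma^2h=w^2\ne0$, and
\[
h+\sigma^2h+2w=x+(\alpha+\alpha')^2=ez^2
\]
for some $z\in K^*$. It follows that $(h+w)^2=hez^2$ and
$N_{K_4/K}(h+w)=wez^2$. The element $\lambda=\theta(h+w)/(ez)$ therefore
satisfies
\[
\lambda^2=\theta^2h/e=\gamma\cdot\sigma\gamma,\qquad
N_{K_4/K}\lambda=-\theta^2w/e .
\]
Since $Ne=-1$, we get $N_{K_4/\Q}\lambda=-w^2N(\theta^2)=-N_{K_4/\Q}\gamma$.

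Put $\mu=\lambda/\gamma$ and $\gamma_1=e^2c_v=qb^3\gamma$. We have shown that
$\sigma\gamma_1=\mu^2\gamma_1$ and $N_{K_4/\Q}\,\mu=-1$. If $\gamma_1$ were the
square of some $\nu\in K_4$, then $\mu=\pm\sigma\nu/\nu$ would have norm $1$. So
$[K_8:\Q]=8$. Now $\sigma$ extends to $K_8$ by
$\sqrt{\gamma_1}\mapsto\mu\sqrt{\gamma_1}$. The fourth power of this
automorphism changes the sign of $\sqrt{\gamma_1}$, so $K_8/\Q$ is cyclic.
Finally $\gamma+\sigma^2\gamma=2C>0$. Hence $\gamma_1$ has a positive conjugate,
and the Galois field $K_8$ is real.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $J_{a,b}$ has infinitely many admissible points. Then there are
infinitely many real cyclic fields $F$ of degree $24$ such that every faithful
character of $\Gal(F/\Q)$ occurs in $E_{a,b}(F)\otimes\C$.
\end{proposition}

\begin{proof}
On \eqref{eq:quartic}, the function $q$ has poles, each of order $1$ or $2$. The
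triple cover defined by $g_v(u)=0$ is totally ramified above them. It is
therefore geometrically irreducible, of genus at least $2$. By Faltings's
theorem, for each number field $k$ there are only finitely many admissible
points for which $g_v$ has a root in $k$. So $g_v$ defines a cyclic cubic field
$K_3$ for all but finitely many admissible points, and each $K_3$ arises only
finitely often. By Lemma~\ref{lem:octic}, the field $F=K_3K_8$ is real and
cyclic of degree $24$.

Let $\kappa$ and $\iota$ be elements of orders $3$ and $2$ in $\Gal(F/\Q)$.
Lemma~\ref{lem:cubic} gives a point $P=(x_0,\sqrt{c_v})\in E'(F)$. The
automorphism $\kappa$ fixes $K_8$ and permutes the $x_k$ cyclically. Thus
$P,\kappa P,\kappa^2P$ are the points of $E'$ on the line $y=\sqrt{c_v}$. The
automorphism $\iota$ fixes $K_3K_4$ and negates $\sqrt{c_v}$. Hence
\begin{equation}\label{eq:relations}
(1+\kappa+\kappa^2)P=O,\qquad (1+\iota)P=O.
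\end{equation}
By Northcott's theorem, $E'$ has only finitely many torsion points of degree at
most $24$. Since $c_v$ is a nonconstant rational function of $v$, the point $P$
has infinite order for all but finitely many $v$.

The dual isogeny $E'\to E_{a,b}$ is defined over $K$, which is fixed by $\kappa$
and $\iota$. So the image of $P$ is a nonzero vector of $E_{a,b}(F)\otimes\C$
satisfying \eqref{eq:relations}. If its component at a character $\chi$ is
nonzero, then $\chi(\kappa)\ne1$ and $\chi(\iota)\ne1$, that is, $\chi$ is
faithful. The representation is defined over $\Q$, so it contains every Galois
conjugate of $\chi$, and these are all the faithful characters.
\end{proof}

\section{Explicit descent}\label{sec:descent}

From now on $a=189$ and $b=8$, so that $m=35977$, a prime. We write
$\xi\sim\xi'$ when $\xi/\xi'$ is a square in the field under consideration. Put
\begin{gather*}
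\eps=189+\rho=16e,\qquad \vartheta=\rho\eps/2=64\theta^2,\\
\tau=\frac{\rho\,(205-\rho)(\rho-8)(\rho+2)(35981+14\rho)}{3024},\qquad
\pi=\vartheta\tau^2 .
\end{gather*}
Here $s=\rho/8$, and \eqref{eq:sum} says that
$(64m/189)(\alpha+\alpha')=8\theta\tau$. After multiplying $x$ by a rational
square, the curve $J_{189,8}$ becomes
\[
J: y^2=x(x+\pi)(x+\bar\pi),
\]
and a point is admissible when $x+\pi\sim\eps$ in $K$. Explicitly,
\[
\pi=\rho^3\,(19576668944+46401132589849\,\rho),
\]
so that
\begin{equation}\label{eq:difference}
\pi-\bar\pi=2\cdot4001\cdot2212^2\rho^3,\qquad 2212=2^2\cdot7\cdot79 .
\end{equation}
The four factors in parentheses in $\tau$ have norms
\[
2^5\cdot3^3\cdot7,\qquad -3\cdot11971,\qquad -3^2\cdot7\cdot571,\qquad
3^2\cdot211\cdot379\cdot1789 .
\]
Thus the bad primes of this model are $m$ and the ten primes in the following
table. All ten split in $K$. For each of them we fix the embedding
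$K\subset\Q_p$ indicated, and identify $K\otimes\Q_p$ with $\Q_p\times\Q_p$ by
$\xi\mapsto(\xi,\bar\xi)$. We do the same at $p=\infty$, with $\rho>0$.
\[
\begin{array}{c|cccccccccc}
p&2&3&7&79&211&379&571&1789&4001&11971\\ \hline
\rho\equiv&2877&16&2&36&-23&110&-2&369&63&8
\end{array}
\]
The first congruence is modulo $2^{13}$, the second modulo $3^6$, and the others
modulo $p$. Let
\[
\Lambda=\{211,\,379,\,571,\,1789\}.
\]
From the norms above, $\ord_3\tau=2$, and $\ord_p\tau=1$ for
$p\in\Lambda\cup\{11971\}$. At these primes $\bar\tau$ is a unit. At all other
odd primes $p\ne m$, both $\tau$ and $\bar\tau$ are units. Note also that
$\pi\sim\bar\pi\sim\vartheta$ in $K$.

\subsection{The Selmer group}

We identify $H^1(\Q,J[2])$ with $K^*/K^{*2}$, so that the Kummer map is
$(x,y)\mapsto x+\pi$. A point of class $\xi$ has $x\sim N\xi$, $x+\pi\sim\xi$
and $x+\bar\pi\sim\bar\xi$, with the usual convention at points of order $2$.
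Let $W_p$ be the image of $J(\Q_p)$.

\begin{lemma}\label{lem:local}
The groups $W_p$ are as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W_\infty$ consists of the classes with $\xi>0$.
\item $W_2=\{(d,\pm d): d=1,2,5,10\}$.
\item $W_m=\{1,\pi\}$.
\item For $p\in\Lambda$, $W_p$ consists of the classes with $\bar\xi\sim1$.
\item $W_{4001}$ consists of the classes with $N\xi\sim1$.
\item For every other $p$, $W_p$ consists of the classes having even valuation
at all primes of $K$ above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because $\pi>\bar\pi>0$. For odd $p$ we have
$\#W_p=\#J(\Q_p)[2]$, while $\#W_2=8$. In $\Q_2$ we have $\pi\equiv1\pmod8$, and
$\pi-\bar\pi\sim10$ has valuation $5$. So $x=2-\pi$, $10-\pi$ and $-\bar\pi$
give points of classes $(2,2)$, $(10,10)$ and $(10,-10)$. This proves (ii). The
point $(0,0)$ has class $\pi$, whose valuation at $\rho$ is odd. This proves
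(iii). Assertion (vi) is standard at good primes.

At each remaining prime, two of the factors $x$, $x+\pi$, $x+\bar\pi$ are
congruent. Call them $x_1,x_2$, and call the third $x_3$. Put
$r=\ord_p(x_1-x_2)$ and $d=x_3-x_1$. Then $d$ is a unit, and
\[
\begin{cases}
x_3=x+\bar\pi,\quad d\sim\vartheta & \text{ for } p\in\Lambda\cup\{3,11971\},\\
x_3=x,\quad d\sim-\vartheta & \text{ for } p\in\{7,79,4001\}.
\end{cases}
\]
From the table, $d$ is a square for $p\in\Lambda\cup\{4001\}$. It is a nonsquare
for $p=3,7,79,11971$, where $r=4,2,2,2$ respectively.

If $\ord_px_1<r$, then $x_1x_2$ is a square, and hence so is $x_3$. If
$\ord_px_1>0$, then $x_3\sim d$. So when $d$ is a square, $x_3$ is always a
square, and (iv) and (v) follow by counting. When $d$ is a nonsquare, every
point satisfies one of
\begin{equation}\label{eq:dichotomy}
x_3\sim1,\ \ \ord_px_1\le0;\qquad\text{or}\qquad
x_3\sim d,\ \ \min(\ord_px_1,\ord_px_2)=r .
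\end{equation}
As $r$ is even, all three valuations are even in both cases. Counting gives
(vi).
\end{proof}

\begin{proposition}\label{prop:selmer}
The group $\Sel_2(J/\Q)$ has the basis $\pi,\ \eps,\ 4001,\ \eta$ over $\F_2$,
where
\[
\eta=\frac{663931+2409\rho}{2},\qquad N\eta=2^6\cdot7^4\cdot211\cdot1789 .
\]
\end{proposition}

\begin{proof}
Consider the positive numbers
\begin{align*}
\eta_{211}&=(\rho-188)(\rho+163), & \eta_{379}&=(\rho-110)(\rho-187),\\
\eta_{571}&=(\rho+2)(\rho-187), & \eta_{1789}&=(369-\rho)(\rho+191).
\end{align*}
The norms of their factors are, in the same arrangement,
\begin{align*}
&-3\cdot211,\quad -2^6\cdot3\cdot7^2; &&-3^2\cdot7\cdot379,\quad -2^4\cdot3^2\cdot7;\\
&-3^2\cdot7\cdot571,\quad -2^4\cdot3^2\cdot7; &&2^3\cdot7\cdot1789,\quad 2^3\cdot3^2\cdot7 .
\end{align*}
The two factors of $\eta_{211}$ lie in the same prime above $3$. The two factors
of each other $\eta_\ell$ lie in the same prime above $7$. Therefore
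$N\eta_\ell\sim\ell$, and the only odd prime of $K$ at which $\eta_\ell$ has odd
valuation is the chosen prime above $\ell$.

Let $\xi$ be a Selmer class. By Lemma~\ref{lem:local}, $N\xi$ lies in the group
generated by $-1$, $m$, $\Lambda$ and the squares. We have $N\eps\sim-1$ and
$N\pi\sim m$. So a product of $\xi$ with some of $\pi,\eps,\eta_\ell$ has square
norm. By Hilbert's Theorem~90, this product is equivalent to a squarefree
integer prime to $m$. Conditions (i), (iv) and (vi) show that this integer is
positive and divides $2\cdot4001$. Hence the Selmer group lies in the group
generated by the independent classes $\pi,\eps,4001,2,\eta_\ell$.

The next table gives the residue of $\bar\xi$ and its Legendre symbol at each
prime of $\Lambda$.
\[
\begin{array}{c|rrrr}
\xi&211&379&571&1789\\ \hline
\eps&1\ (+)&79\ (+)&191\ (+)&1609\ (+)\\
4001&203\ (+)&211\ (+)&4\ (+)&423\ (+)\\
2&2\ (-)&2\ (-)&2\ (-)&2\ (-)\\
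\eta_{211}&116\ (-)&124\ (-)&144\ (+)&246\ (+)\\
\eta_{379}&131\ (-)&152\ (-)&566\ (-)&1552\ (+)\\
\eta_{571}&120\ (+)&240\ (-)&402\ (-)&106\ (-)\\
\eta_{1789}&194\ (+)&141\ (+)&27\ (-)&1022\ (-)
\end{array}
\]
The last five rows of signs have rank $4$. Their one relation corresponds to
$2\eta_{211}\eta_{1789}=144\eta$. By (iv), the Selmer group lies in
$\langle\pi,\eps,4001,\eta\rangle$.

Conversely, $\pi$ is the class of a rational point, and $\eps$, $4001$, $\eta$
satisfy (i), (iv) and (vi). Their classes at $2$ are
\begin{equation}\label{eq:at2}
\eps\sim(10,-10),\qquad 4001\sim(1,1),\qquad \eta\sim(5,-5).
\end{equation}
Modulo $\rho$ they are $189$, $4001$ and $16345/2$, which are squares modulo
$m$. Modulo $4001$ we have $\eps\equiv252$ and $\eta\equiv-253$, and the numbers
$252,-253,-1,211,1789$ are all squares. So (ii), (iii) and (v) hold as well.
\end{proof}

The proof shows that $\eps$ and $\eta$ are squares in $K\otimes\Q_p$ for $p=m$
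and for $p=4001$. Also $\eta$ is totally positive.

\subsection{The Cassels--Tate pairing}

Let $\xi$ be a Selmer class, and let $n\sim N\xi$ be a rational number. The
$2$-covering $D_\xi$ of $J$ is the curve in $\mathbb P^3$ with coordinates
$z_0,t$ and $z=z'+z''\rho$ given by
\[
H: nz_0^2+\vartheta(\tau t)^2=\xi z^2
\]
and the conjugate equation $\bar H$. It maps to $J$ by $x=nz_0^2/t^2$. By
\eqref{eq:difference}, the difference of the two equations is
\[
H_0: \xi z^2-\bar\xi\bar z^2=2\cdot4001\rho^3(2212t)^2 .
\]
We regard $H$ as a conic over $K$ in the coordinates $(z_0,z,\tau t)$. Likewise
$H_0$ is a conic in $(z,\bar z,2212t)$, and it is defined over $\Q$ in terms of
$z',z'',t$.

Let $M$ be a linear form over $K$ defining the tangent to $H$ at a $K$-point.
Let $M_0$ be a linear form over $\Q$ defining the tangent to $H_0$ at a rational
point. For each place $p$, choose $P_p\in D_\xi(\Q_p)$ at which $M_0,M,\bar M$
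do not vanish. Cassels's formula \cite{Cassels} for the Cassels--Tate pairing,
justified in \cite{FSS}, is
\begin{equation}\label{eq:cassels}
\langle\xi,\xi'\rangle=\prod_{p\le\infty}\Bigl(
\bigl(M_0(P_p),N\xi'\bigr)_p
\prod_{\mathfrak p\mid p}\bigl(M(P_p),\bar\xi'\bigr)_{\mathfrak p}\Bigr),
\end{equation}
where the factors are Hilbert symbols over $\Q_p$ and $K_{\mathfrak p}$. At a
split place the local factor is $(M_0,N\xi')(M,\bar\xi')(\bar M,\xi')$. If one
of the forms vanishes at a point chosen below, we replace that point by a nearby
one.

We need $\xi=4001$, with $n=1$, and $\xi=\eps$, with $n=-1$. In both cases the
three conics have unit coefficients at every $p\nmid2\cdot4001m$. We normalize
the tangent to $\sum c_iX_i^2=0$ at $Q$ to be $\sum c_iQ_iX_i$, up to a factor
that is a unit at these primes. The \emph{content} of a triple is the least
valuation of its entries.

\begin{lemma}\label{lem:parity}
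Let $\xi\in\{4001,\eps\}$ and $p\nmid2\cdot4001m$. Scale
$P_p=(z_0,z,\bar z,t)$ to be primitive.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The valuation of each of $M_0,M,\bar M$ at $P_p$ has the same parity as
the content of the point of tangency plus the content of the corresponding
triple of $P_p$.
\item If $p\notin\Lambda$, the three triples of $P_p$ have even content, with
the following exception. For $\xi=\eps$ and $p=7,79$, the triple
$(z,\bar z,2212t)$ has content~$1$.
\item If the image of $P_p$ on $J$ has nonsingular reduction, all three contents
are $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over the local ring of integers, each conic is equivalent to a unit multiple
of $X_0X_2-X_1^2$. Its primitive points are unit multiples of
$(\lambda^2,\lambda\mu,\mu^2)$. The bilinear form on two such points is a unit
times $(\lambda\mu'-\lambda'\mu)^2$.

(iii) If $t$ is not a unit, the equations force $z_0,z,\bar z$ to be units. If
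$t$ is a unit and the reduction is nonsingular, at most one of $z_0,z,\bar z$ is
a nonunit.

(ii) By (iii), only $p=3,7,79,11971$ need attention. At these primes
\eqref{eq:dichotomy} shows that the reduction is singular exactly when $x_3$ is
a nonsquare. In that case $t$ is a unit, the triple belonging to $x_1,x_2$ has
content $r/2$, and the other two triples have content $0$. At $3$ we have
$r/2=2$. At $11971$ we have $x_3\sim\bar\xi$, and both $4001$ and
$\bar\eps\equiv181$ are squares. At $7$ and $79$ we have $r/2=1$ and
$x_3\sim n$, which is a nonsquare precisely when $\xi=\eps$.
\end{proof}

The second argument $\xi'$ will be $\eps$ or $\eta$. So the factors of
\eqref{eq:cassels} at $m$ and $4001$ are trivial. At the other odd primes $\xi'$
has even valuations, except for $\eta$ at $211$ and $1789$. Where its valuations
are even, the local factor depends only on the parities in
Lemma~\ref{lem:parity}. For $\xi'=\eta$ and $p=211,1789$ we have
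$\bar\eta\sim1$, and the local factor is the Legendre symbol of $M_0\bar M$
whenever this product is a unit.

\begin{lemma}\label{lem:pair1}
We have $\langle4001,\eps\rangle=1$ and $\langle4001,\eta\rangle=-1$.
\end{lemma}

\begin{proof}
Take $\xi=4001$. The triple
\[
(Z_0,Z,T)=(140451+2721\rho,\ 1235+49\rho,\ 21223-115\rho)
\]
lies on $H$, since
$Z_0^2+\vartheta T^2=351711914002+484241030\rho=4001Z^2$. The triple
$(\rho,-\rho,0)$ lies on $H_0$. We take
\[
M=4001Zz-Z_0z_0-\vartheta T\tau t,\qquad M_0=z+\bar z .
\]
We have $49Z_0-2721Z=2^7\cdot3^3\cdot1019$ and $49T+115Z=2^8\cdot3^5\cdot19$. So
$(Z_0,Z,T)$ has content $0$ away from $2$ and $3$. In $\Q_3$ it has content $1$,
and its conjugate has content $0$.

For $p\in\Lambda\cup\{2,\infty\}$ the number $4001$ is a square, and we choose
$P_p$ with $t=0$, $z=\bar z=1$ and $z_0^2=4001$. Then $M_0=2$. By
Lemma~\ref{lem:parity}, only the following places can contribute.

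\smallskip
\emph{$p=\infty$.} Here $\sqrt{4001}\,Z>|Z_0|$, so $M>0$. Since also $M_0>0$ and
$\eps,\eta>0$, both local factors are $1$.

\emph{$p=2$.} Take $z_0\equiv15\pmod{32}$. We have
$Z\equiv2^7\cdot23\pmod{2^{13}}$ and $Z_0\equiv0\pmod{2^{11}}$, so $M\sim-2$.
Modulo $64$ we have $\bar Z\equiv38$ and $\bar Z_0\equiv6$, so $\bar M\equiv12$
and $\bar M\sim3$. By \eqref{eq:at2}, the local factors for $\eps$ and $\eta$
are
\[
(2,-1)(-2,-10)(3,10)=-1,\qquad (2,-1)(-2,-5)(3,5)=1 .
\]

\emph{$p=3$.} The valuation of $M$ is odd, and those of $M_0$ and $\bar M$ are
even. Since $\bar\eps\equiv\bar\eta\equiv2\pmod3$, both local factors are $-1$.

\emph{$p=211,1789$.} The factors for $\eps$ are trivial. Taking $z_0\equiv25$
and $924$ respectively, we find $M_0\bar M\equiv120$ and $1020$. These are
squares, so the factors for $\eta$ are trivial too.

\smallskip
Multiplying the local factors gives the result.
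\end{proof}

\begin{lemma}\label{lem:pair2}
We have $\langle\eps,\eta\rangle=1$.
\end{lemma}

\begin{proof}
Take $\xi=\eps$. The triple
\[
(Z_0,Z,T)=(46408-360\rho,\ 20704-96\rho,\ 6737-37\rho)
\]
lies on $H$, since $Z_0^2+\eps Z^2=7483216000-24500864\rho=\vartheta T^2$. Its
content is $0$ at all odd primes, because $37Z-96T=2^9\cdot233$ and
$15Z-4Z_0=2^{11}\cdot61$.

Introduce rational coordinates $U,V$ by $z=U-\bar eV$. This change of variables
is invertible at all $p\nmid2m$, and it turns $H_0$ into
$U^2+V^2=4001m(2212t)^2$. Since $4001m=9901^2+6776^2$, we may take
\[
M=\vartheta T\tau t-Z_0z_0-\eps Zz,\qquad
M_0=4001m\cdot2212t-9901U-6776V .
\]
For $p\in\Lambda$ we have $\bar\pi\sim1$ and $\eps\sim-1\sim\pi-\bar\pi$. So we
may choose $P_p$ with $t=1$ and $\bar z=0$. It lies above $(-\bar\pi,0)$, which
has nonsingular reduction. The factor at $\infty$ is trivial, as $\eta$ is
totally positive. By Lemma~\ref{lem:parity}, only the following primes can
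contribute.

\smallskip
\emph{$p=7,79$.} The valuation of $M_0$ is odd, and those of $M$ and $\bar M$
are even. The local factor is the Legendre symbol of $211\cdot1789$. This number
is $4$ modulo $7$ and $17$ modulo $79$. So the factors are $1$ and $-1$.

\emph{$p=211,1789$.} With a choice of signs for $z_0$ and $z$, the residues are
as follows.
\[
\begin{array}{c|rrrrrrr|rr}
p&\bar\vartheta&\bar\tau&\bar Z_0&\bar T&z_0&U&V&\bar M&M_0\\ \hline
211&117&16&148&189&74&66&75&192&142\\
1789&1008&1386&348&711&1167&1518&82&1617&764
\end{array}
\]
In each row both $\bar M$ and $M_0$ are nonsquares. So both factors are $1$.

\emph{$p=2$.} Here $\vartheta\sim1$ and $-\bar\eps\sim\pi-\bar\pi$. We may
therefore choose $P_2$ with $t=1$, $z=0$ and $z_0=\tau\sqrt\vartheta$, where
$\tau\equiv1\pmod8$ and $\sqrt\vartheta\equiv29\pmod{64}$. Modulo $2^{13}$ we
have $T\equiv2^7\cdot53$ and $Z_0\equiv2^7\cdot15$, and hence
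$\sqrt\vartheta\,T-Z_0\equiv2^8\cdot25$. Thus
\[
M=\tau\sqrt\vartheta\,(\sqrt\vartheta\,T-Z_0)\sim5 .
\]
Modulo $2^7$, the terms $\bar\vartheta\bar T\bar\tau$, $\bar Z_0z_0$ and
$\bar\eps\bar Z\bar z$ are $48$, $80$ and $0$. So $\ord_2\bar M=5$. Finally
$U=\bar eV$ with $\ord_2\bar e=3$, and $V/2212$ is a unit. It follows that
$M_0/2212\equiv1\pmod8$, so $M_0\sim1$. By \eqref{eq:at2}, the local factor is
$(5,-5)(\bar M,5)=-1$.

\smallskip
Exactly two local factors equal $-1$, those at $2$ and $79$.
\end{proof}

\begin{proposition}\label{prop:corank}
The kernel of the Cassels--Tate pairing on $\Sel_2(J/\Q)$ is generated by $\pi$
and $\eps$. The group $\Sel_{2^\infty}(J/\Q)$ has $\Z_2$-corank $1$.
\end{proposition}

\begin{proof}
The pairing is alternating, and the class $\pi$ of the rational point $(0,0)$
lies in its kernel. The first assertion now follows from
Proposition~\ref{prop:selmer} and Lemmas~\ref{lem:pair1} and~\ref{lem:pair2}.

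Let $c$ be the corank, and let $\Phi$ be the quotient of $\Sha(J/\Q)[2^\infty]$
by its maximal divisible subgroup. Since $J(\Q)[2]$ has order $2$, we have
\[
4=\dim\Sel_2(J/\Q)=1+c+\dim\Phi[2].
\]
The pairing on the finite group $\Phi$ is alternating and nondegenerate, so
$\dim\Phi[2]$ is even. It is not zero, because $\langle4001,\eta\rangle=-1$.
Hence $\dim\Phi[2]=2$ and $c=1$.
\end{proof}

\section{Main result}

To pass from Selmer classes to rational points we use the following theorem.
Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} apply it in a similar way to
prove Hasse principles.

\begin{theorem}[{OpenAI \cite[Theorem~1.1]{OA1}}]\label{thm:converse}
Let $A/\Q$ be an elliptic curve such that $\Sel_{2^\infty}(A/\Q)$ has
$\Z_2$-corank $c\in\{0,1\}$. Then the analytic rank and the Mordell--Weil rank
of $A$ both equal $c$, and $\Sha(A/\Q)$ is finite.
\end{theorem}

There is no hypothesis on the reduction of $A$. We need only the case
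$A(\Q)[2]\ne0$, which is also the main theorem of \cite{OA2}.

\begin{theorem}\label{thm:main}
Let $E$ be the elliptic curve $y^2=x(x^2+189x-64)$. There are infinitely many
real cyclic extensions $F/\Q$ of degree $24$ such that every faithful character
of $\Gal(F/\Q)$ occurs in $E(F)\otimes\C$. For these fields, the rank of $E(F)$
exceeds by at least $8$ the rank of the subgroup generated by the points defined
over proper subfields of $F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:corank} and Theorem~\ref{thm:converse}, the group
$\Sha(J/\Q)[2^\infty]$ is finite, and so $J(\Q)$ has rank $1$. Then
$J(\Q)/2J(\Q)$ has order $4$. It embeds in the kernel of the Cassels--Tate
pairing, which is the group of order $4$ generated by $\pi$ and $\eps$. Hence
$\eps$ is the class of a rational point $R$. All points of the infinite set
$R+2J(\Q)$ are admissible, and Proposition~\ref{prop:criterion} applies to
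$E=E_{189,8}$.

There are $8$ faithful characters, and none of them occurs in the span of the
points defined over proper subfields. This gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:main}
For this curve $E$ there are infinitely many even primitive Dirichlet characters
$\chi$ of order $24$ with $L(E,1,\chi)=0$. In particular, Conjecture~10.1 of
\cite{MR} is false.
\end{corollary}

\begin{proof}
The faithful characters of the fields in Theorem~\ref{thm:main} have order $24$,
and they are even because the fields are real. Their central values vanish by
Kato's theorem.
\end{proof}

\begin{remark}
A minimal equation of $E$ is $y^2+xy=x^3+47x^2-4x$. It has discriminant
$2^4\cdot35977$ and $c_4=35913$, so $E$ is semistable. This is the setting in
which the heuristic of \cite{MR} is developed. Multiplying $\chi$ by a quadratic
character does not change its order. So Corollary~\ref{cor:main} also holds for
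the quadratic twist of $E$ by any positive integer.
\end{remark}

\begin{remark}
All our fields contain $K_4$, so their conductors are divisible by $35977$. Such
characters are included in \cite{MR}, but we prove nothing about characters of
conductor prime to that of $E$. The compositum of our fields contains infinitely
many cubic fields. Thus the result does not contradict the further conjecture of
Mazur and Rubin that $E(F)$ is finitely generated whenever $F$ is a real abelian
field with finitely many subfields of degree $2$, $3$ or $5$. Nor does it
contradict the conjecture of \cite{DFK} for prime orders.
\end{remark}

\end{document}
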